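# The equivariant Brauer group of a trivial $G$-space for every second countable locally compact group $G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echterhoff and Williams computed the group $\mathcal E_G(X)$ of $C_0(X)$-linear $G$-actions on $C_0(X,\mathcal K)$ when $G$ has a representation group and compactly generated abelianization. We compute it for every second countable locally compact $G$, using a topological Hopf formula. We show that it is the direct sum of a group of principal bundles and $C(X,H^2(G,\mathbb T))$ for all $X$ if and only if $H^2(G,\mathbb T)$ is Hausdorff. We also show that every compactly generated $G$ has a splitting group, and that $G$ has a representation group if and only if $H^2(G,\mathbb T)$ is locally compact Hausdorff.

## 1. Introduction

We write *lcsc* for "second countable locally compact Hausdorff". Throughout, $G$ is an lcsc group and $X$ is an lcsc space. For any lcsc group we put $\widehat G=\operatorname{Hom}(G,\mathbb T)$. This is the dual of $G_{\rm ab}=G/\overline{[G,G]}$, and it is a Lie group exactly when $G_{\rm ab}$ is compactly generated. Moore's cohomology group $H^2(G,\mathbb T)$ carries its quotient topology.

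Let $\mathcal E_G(X)$ be the group, under $\otimes_X$, of exterior equivalence classes of $C_0(X)$-linear actions of $G$ on $C_0(X,\mathcal K)$. When $G$ acts trivially on $X$, the equivariant Brauer group is
$$\operatorname{Br}_G(X)\cong\mathcal E_G(X)\oplus H^3(X,\mathbb Z).$$
The Mackey obstructions define a homomorphism $\Phi:\mathcal E_G(X)\to C(X,H^2(G,\mathbb T))$, whose kernel consists of the pointwise unitary classes. The locally unitary classes form a copy of the sheaf cohomology group $H^1(X,\widehat{\mathcal G})$. These facts hold for every $G$ [EW1, §§3, 5].

An lcsc central extension $1\to Z\to H\to G\to1$ is a *splitting group* for $G$ if the transgression $\widehat Z\to H^2(G,\mathbb T)$ is surjective. It is a *representation group* if the transgression is bijective, and $G$ is then called *smooth*.

For an lcsc abelian group $A$, a *principal $A$-bundle* over $X$ is an lcsc space with a free proper $A$-action and orbit space $X$. It need not be locally trivial. The isomorphism classes form a group $\operatorname{Prin}(X,A)$. If $A$ is a Lie group, all such bundles are locally trivial [Pal], so $\operatorname{Prin}(X,A)=H^1(X,\mathcal A)$.

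### Previously known results

* Echterhoff and Williams [EW1, Theorem 5.4] proved that if $G$ is smooth and $G_{\rm ab}$ is compactly generated, then
$$1\to H^1(X,\widehat{\mathcal G})\to\mathcal E_G(X)\xrightarrow{\ \Phi\ }C(X,H^2(G,\mathbb T))\to1\tag{1}$$
is split exact. Under the same hypotheses they classified locally inner actions [EW1, Theorem 6.3]. They later decomposed $H^2(G,C(X,\mathbb T))$ similarly for all smooth $G$ [EW2].
* Packer [Pac] treated countable discrete abelian groups, using bundles that need not be locally trivial. Such bundles were attached to pointwise unitary actions of abelian groups in [OR, RW].
* Echterhoff and Nest [EN] described $\operatorname{Br}_G(X)$ in terms of group cohomology of $G$ and Čech cohomology of $X$. They described the crossed products under the hypothesis that $G$ has a splitting group.
* Rosenberg [Ro] proved that pointwise unitary actions are locally unitary if $H^2(G,\mathbb T)$ is Hausdorff and $G_{\rm ab}$ is compactly generated. In [EW1, §7], examples show that neither hypothesis can simply be dropped, and some further groups are treated over locally connected spaces.
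* Moore [M1] constructed representation groups for compact, discrete and simply connected Lie groups. He proved that an *almost connected* group is smooth if and only if $H^2(G,\mathbb T)$ is Hausdorff. The criterion is still quoted in this form in [BE]. Further results on splitting groups and on perfect groups are in [M4].

Our account of [EN] and [M4] rests on their abstracts and on later literature. No result of either paper is used in the proofs.

### New results

Let $d:A\to B$ be a continuous homomorphism of Polish abelian groups, with $A$ locally compact. Let $\mathcal T(X,d)$ be the group of isomorphism classes of pairs $(P,\phi)$, where $P$ is a principal $A$-bundle over $X$ and $\phi:P\to B$ is continuous with $\phi(ap)=d(a)\phi(p)$. The product is
$$(P,\phi)(P',\phi')=\bigl((P\times_XP')/A,\ \phi\phi'\bigr),$$
where the quotient is by the antidiagonal action.

**Theorem A.** *For every $G$ there is a continuous homomorphism $d:A\to B$, from an lcsc abelian group to a closed subgroup of a countable product of lcsc abelian groups, such that*
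$$\ker d\cong\widehat G,\qquad B/d(A)\cong H^2(G,\mathbb T),\qquad \mathcal E_G(X)\cong\mathcal T(X,d)\ \text{ naturally in }X.$$
*If $G$ is compactly generated, one can take $A$ to be a Lie group and $B$ to be locally compact.*

The map $d$ is constructed explicitly in §3. In the compactly generated case the theorem identifies $\mathcal E_G(X)$ with the hypercohomology group $\mathbb H^1(X,\mathcal A\to\mathcal B)$. For every $G$ it yields a canonical injection $\iota:\operatorname{Prin}(X,\widehat G)\to\mathcal E_G(X)$.

**Theorem B.** *If $H^2(G,\mathbb T)$ is Hausdorff, then*
$$1\to\operatorname{Prin}(X,\widehat G)\xrightarrow{\ \iota\ }\mathcal E_G(X)\xrightarrow{\ \Phi\ }C(X,H^2(G,\mathbb T))\to1$$
*is exact and splits naturally in $X$. Hence*
$$\operatorname{Br}_G(X)\cong\operatorname{Prin}(X,\widehat G)\oplus C(X,H^2(G,\mathbb T))\oplus H^3(X,\mathbb Z).$$
*If $H^2(G,\mathbb T)$ is not Hausdorff and $X=[0,1]$, there is no surjection of sets $\mathcal E_G(X)\to C(X,H^2(G,\mathbb T))$.*

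Theorem B applies whenever $[G,G]$ is closed, and it applies to groups that have no splitting group (§8).

**Theorem C.** *Every compactly generated $G$ has a splitting group. An arbitrary $G$ is smooth if and only if $H^2(G,\mathbb T)$ is locally compact Hausdorff. In particular, a compactly generated $G$ is smooth if and only if $H^2(G,\mathbb T)$ is Hausdorff.*

Thus the splitting group hypothesis of [EN] is automatic for compactly generated groups. The next theorem gives the exact range of validity of (1) and of Rosenberg's theorem.

**Theorem D.**

1. *If $X$ is locally connected, then $\ker\Phi=\iota(\operatorname{Prin}(X,\widehat G))$ for every $G$.*
2. *Pointwise unitary $G$-actions on $C_0(X,\mathcal K)$ are locally unitary for all locally connected $X$ if and only if $G_{\rm ab}$ is compactly generated.*
3. *The following are equivalent:*
   * *(a) $H^2(G,\mathbb T)$ is Hausdorff and $G_{\rm ab}$ is compactly generated;*
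   * *(b) the sequence (1) is split exact for every $X$;*
   * *(c) for every $X$, pointwise unitary $G$-actions on $C_0(X,\mathcal K)$ are locally unitary.*

Finally, Theorem E in §7 removes the hypotheses on $G$ from the classification of locally inner actions.

The main new steps are Proposition 3.3, which adapts Hopf's formula for the Schur multiplier, and Proposition 5.1. The use of spaces of implementing cochains follows [RW, EW2]. The pairs $(P,\phi)$ are a topological version of torsors under a two-term complex, as in [De].

## 2. Preliminaries

Abelian groups are written multiplicatively. We use four standard facts without comment:

* continuous surjective homomorphisms of Polish groups are open;
* Borel homomorphisms of Polish groups are continuous;
* quotient maps of lcsc groups have Borel sections;
* along a continuous open surjection of metrizable spaces, a convergent sequence can be lifted so as to converge to any prescribed preimage of its limit.

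### Cochains

For a Polish group $T$, let $L^0(G,T)$ be the Polish group of almost-everywhere classes of Borel maps $G\to T$, with local convergence in measure. The constants form a closed copy of $T$. Translation $G\times L^0(G,T)\to L^0(G,T)$ is jointly continuous [M3].

Put $C^1=L^0(G,\mathbb T)$, and let $Z^2\subset L^0(G^2,\mathbb T)$ be the closed subgroup of almost-everywhere cocycles. For any group-valued function $v$ on $G$, write
$$\partial v(s,t)=v(s)v(t)v(st)^{-1}.$$
Borel cochains and their almost-everywhere classes give the same cohomology [M3, Theorem 5], so $H^2(G,\mathbb T)=Z^2/\partial C^1$. For an lcsc abelian group $Z$, every class in $H^2(G,Z)$ is represented by $\partial c$ for a Borel section $c$ of an lcsc central extension of $G$ by $Z$ [Ma, M3].

**Lemma 2.1.** *Every $h\in L^0(G,T)$ with $h(st)=h(s)h(t)$ almost everywhere is represented by a unique continuous homomorphism. For these representatives, $(h,s)\mapsto h(s)$ is jointly continuous.*

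*Proof.* The map $(h,s)\mapsto[t\mapsto h(st)h(t)^{-1}]\in L^0(G,T)$ is continuous. For fixed $h$ and almost every $s$, its value is the constant $h(s)$. The constants are closed, so its value is a constant for every $s$. This constant defines the representative. ∎

In particular, $\ker(\partial:C^1\to Z^2)=\widehat G$ as a topological group.

**Lemma 2.2.** *Let $S$ be an lcsc abelian group and $\theta:S\to L^0(G^k,\mathbb T)$ a continuous homomorphism. There is a Borel map $\sigma:G^k\to\widehat S$ with $\theta(b)=\langle b,\sigma(\cdot)\rangle$ for all $b\in S$.*

*Proof.* Choose a Borel function $z:S\times G^k\to\mathbb T$ with $z(b,\cdot)=\theta(b)$ for almost all $b$. By Fubini's theorem and Lemma 2.1, the Borel map $g\mapsto z(\cdot,g)\in L^0(S,\mathbb T)$ takes values almost everywhere in the closed subgroup $\widehat S$. This defines $\sigma$. The two sides of the asserted identity are continuous in $b$ and agree for almost all $b$, hence for all $b$. ∎

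### Actions

Let $\mathcal H=L^2(G)\otimes\ell^2$. Let $\mathcal U$ be its unitary group with the strong topology, and let $P\mathcal U=\mathcal U/\mathbb T=\operatorname{Aut}\mathcal K$.

A $C_0(X)$-linear action on $C_0(X,\mathcal K)$ is the same as a continuous map $(x,s)\mapsto\alpha^x_s\in P\mathcal U$ that is a homomorphism in $s$. An exterior equivalence between $\beta$ and $\alpha$ is a continuous map $(x,s)\mapsto w^x(s)\in\mathcal U$ with
$$\alpha_s^x=\operatorname{Ad}w^x(s)\circ\beta^x_s,\qquad w^x(st)=w^x(s)\beta^x_s(w^x(t)).$$

For $f\in C^1$, let $\mu(f)\in\mathcal U$ be multiplication by $f$. For $\omega\in Z^2$, define $L^\omega\in L^0(G,\mathcal U)$ by
$$(L^\omega(s)\xi)(t)=\omega(s,s^{-1}t)\,\xi(s^{-1}t).$$
The maps $f\mapsto\mu(f)$ and $\omega\mapsto L^\omega$ are continuous, by Fubini's theorem and dominated convergence. Direct calculation gives
$$\partial L^\omega=\omega,\qquad L^{\omega\,\partial f}(s)=f(s)\,\mu(f)^*L^\omega(s)\mu(f).\tag{2}$$
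If $f$ is a Borel function and $\omega$ is a Borel cocycle in the strict sense, these identities hold everywhere.

### Bundles

A continuous $A$-action on an lcsc space $P$, with an invariant continuous map $q:P\to X$, is a principal bundle exactly when:

(P) $q$ is open and onto, $A$ acts simply transitively on its fibres, and the division map $P\times_XP\to A$, $(ap,p)\mapsto a$, is continuous.

**Lemma 2.3.** *Let $A$ be an lcsc abelian group.*

1. *A separable metrizable $A$-space satisfying (P) is locally compact.*
2. *A continuous equivariant map over $X$ between principal $A$-bundles is a homeomorphism.*
3. *If $P$ is a principal $A$-bundle and $\tau:A\to C^1$ is a continuous homomorphism, there is a continuous map $W:P\to\mathcal U$ with $W(ap)=W(p)\mu(\tau(a))$.*

*Proof.* (1) Fix a compact identity neighbourhood $V\subset A$. Any $p\in P$ has an open neighbourhood $O$ such that the division map sends $O\times_XO$ into $V$. Let $K\subset q(O)$ be a compact neighbourhood of $q(p)$, and let $p_n\in O\cap q^{-1}(K)$. After passing to a subsequence, $q(p_n)\to q(p')$ for some $p'\in O$. Lift this sequence to $p_n'\to p'$. Eventually $p_n\in Vp_n'$, so $(p_n)$ has a convergent subsequence. Thus $O\cap q^{-1}(K)$ is relatively compact.

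(2) Such a map $F$ is bijective. Suppose $F(p_n)\to F(p)$. Choose $p_n'\to p$ with $q(p_n')=q(p_n)$, and write $p_n=a_np_n'$. Division in the target shows that $a_n\to1$. Hence $p_n\to p$.

(3) Let $\rho(a)$ be multiplication by $\tau(a)$ on $L^2(G)$. Let $\mathsf E$ be the Hilbert $C_0(X)$-module of continuous maps $\xi:P\to L^2(G)$ such that $\xi(ap)=\rho(a)^{-1}\xi(p)$ and $\|\xi(\cdot)\|\in C_0(X)$. It contains the maps
$$p\mapsto\int_Ag(ap)\rho(a)\eta\,da\qquad(g\in C_c(P),\ \eta\in L^2(G)).$$
Take $g$ from a countable family of bump functions with arbitrarily small supports around every point, and $\eta$ from a countable dense set. The values of the resulting maps at any $p$ span a dense subspace of $L^2(G)$. So evaluation at $p$ identifies the fibre of $\mathsf E$ at $q(p)$ with $L^2(G)$. By a partition of unity argument, $\mathsf E$ is full and countably generated.

A full countably generated Hilbert module over a $\sigma$-unital algebra becomes the standard module after tensoring with $\ell^2$ [La, Proposition 7.4]. So there is a unitary module isomorphism $\Theta:C_0(X,\mathcal H)\to\mathsf E\otimes\ell^2$. Define unitaries $W(p)$ by
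$$W(p)^*\xi(q(p))=(\Theta\xi)(p).$$
They are strongly continuous in $p$ and satisfy the required identity. ∎

## 3. A topological Hopf formula

Let $B$ be a Polish abelian group and $\zeta:B\to Z^2$ a continuous homomorphism with $Z^2=\zeta(B)\,\partial C^1$. Put
$$A=\{(b,f)\in B\times C^1:\zeta(b)=\partial f\},$$
and let $d:A\to B$ and $\tau:A\to C^1$ be the projections. The homomorphism
$$B\times C^1\to Z^2,\qquad(b,f)\mapsto\zeta(b)\,\partial f\tag{3}$$
is surjective and therefore open. Consequently $B/d(A)\cong H^2(G,\mathbb T)$ as topological groups. Also $\ker d=\widehat G$.

We call $(B,\zeta)$ a **presentation** if $A$ is locally compact. This section constructs a presentation for every $G$.

**Lemma 3.1.** *There are a compactly generated lcsc group $M$ and a continuous open homomorphism $\pi:M\to G$ which lifts to a continuous homomorphism $M\to E$ for every lcsc central extension $E$ of $G$ by $\mathbb T$.*

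*Proof.* By the Iwasawa–Gluškov splitting theorem [HK, Theorem C], there are a compact subgroup $K\subset G$, a connected simply connected Lie group $S$, and a continuous open homomorphism $K\times S\to G$.

The groups $K$ and $S$ are smooth, $H^2(K,\mathbb T)$ is countable and discrete, and $H^2(S,\mathbb T)$ is a vector group ([M1]; see also [EW1, §4]). So they have representation groups $\widetilde K$ and $\widetilde S$ that are respectively compact and connected. Put $M=\widetilde K\times\widetilde S$, with the composite map to $G$.

Transgressed classes become trivial on inflation, so each of the two factors lifts to $E$. The commutator of the two lifts is a continuous bicharacter $\widetilde K\times\widetilde S\to\mathbb T$. It is trivial, because $\widetilde S$ is connected and $\operatorname{Hom}(\widetilde K,\mathbb T)$ is discrete. The two lifts therefore combine to a lift of $\pi$. ∎

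**Lemma 3.2.** *Let an abstract group $E$ be generated by a countable symmetric set $\Sigma$ and a subgroup $E_1$ carrying an lcsc group topology. Suppose that for every $t\in\Sigma$ and every sequence $e_n\to1$ in $E_1$, the elements $te_nt^{-1}$ eventually lie in $E_1$ and tend to $1$. Then $E$ has an lcsc group topology in which $E_1$, with its given topology, is an open subgroup of countable index.*

*Proof.* The set of $t\in E$ with the stated property is closed under products and contains $\Sigma\cup E_1$, so it is all of $E$. Hence the identity neighbourhoods of $E_1$ form a neighbourhood base for a group topology on $E$. The group $E$ is generated by a $\sigma$-compact set, so it is $\sigma$-compact. Its open subgroup $E_1$ therefore has countable index. ∎

Choose a countable family $(g_i)_{i\in I}$ which generates $G$ together with the open subgroup $\pi(M)$. If $G$ is compactly generated, take $I$ finite. Let $F$ be the abstract free product of $M$ with the free group on symbols $t_i$, $i\in I$. Extend $\pi$ to a surjection $F\to G$ by $\pi(t_i)=g_i$, and put
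$$R=\ker(F\to G),\qquad N=R\cap M,\qquad M_i=\{(m,m')\in M^2:g_i\pi(m)g_i^{-1}=\pi(m')\}.$$
The groups $N$ and $M_i$ are closed in $M$ and $M^2$ respectively, hence lcsc. Define
$$r_i:M_i\to R,\qquad r_i(m,m')=t_imt_i^{-1}m'^{-1}.$$
Since $R$ is central modulo $[F,R]$, the map $r_i$ is a homomorphism modulo $[F,R]$. Openness of $\pi|_M$ gives:

(∗) If $m_n\to1$ in $M$, there are $m_n'\to1$ and $m_n''\to1$ such that $(m_n,m_n')\in M_i$ and $(m_n'',m_n)\in M_i$ for all large $n$.

Let $B$ be the group of homomorphisms $\chi:R\to\mathbb T$ that are invariant under conjugation by $F$ and for which $\chi|_N$ and all $\chi\circ r_i$ are continuous.

Finally, choose a Borel section $c_1:\pi(M)\to M$, and elements $w_j\in F$ whose images represent the cosets $G/\pi(M)$. Define a section $c:G\to F$ by $c(\pi(w_j)g)=w_jc_1(g)$ for $g\in\pi(M)$, and put
$$\zeta(\chi)(s,t)=\chi\bigl(c(s)c(t)c(st)^{-1}\bigr).$$

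**Proposition 3.3.** *There is a countable set $R_0\subset R$ such that $\chi\mapsto(\chi|_{R_0},\chi|_N,(\chi\circ r_i)_i)$ identifies $B$ with a closed subgroup of*
$$\Pi=\mathbb T^{R_0}\times\widehat N\times\prod_{i\in I}\widehat{M_i}.$$
*With this topology, all evaluations $\chi\mapsto\chi(r)$ are continuous, and $(B,\zeta)$ is a presentation. Its group $A$ is isomorphic to the group $\widehat M\times\mathbb T^I$ of characters of $F$ that are continuous on $M$, and $d$ is restriction to $R$.*

*In particular, if $I$ is finite, then $B$ is locally compact and $A$ is a Lie group.*

*Proof.* **Step 1: the topology of $B$.** Let $R'\subset R$ be the normal closure in $F$ of $N$ and all the sets $r_i(M_i)$. Then $R'\cap M=N$, so $F/R'$ contains the lcsc group $M/N$. By (∗), Lemma 3.2 applies to $F/R'$ with $\Sigma=\{t_i^{\pm1}\}$. Hence $M/N$ has countable index in $F/R'$. The subgroup $R/R'$ meets $M/N$ trivially, so it is countable. Let $R_0$ be a set of representatives for it.

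Every $r\in R$ is a product of an element of $R_0$ and finitely many conjugates of elements of $N$ and of the sets $r_i(M_i)^{\pm1}$. So there is a continuous character of $\Pi$ whose value at the image of any $\chi\in B$ is $\chi(r)$. This shows that $B\to\Pi$ is injective and that evaluations are continuous.

Suppose the images of $\chi_n\in B$ converge to $y\in\Pi$. Then $\chi_n$ converges pointwise on $R$ to an invariant character whose coordinates are those of $y$. This character lies in $B$. Thus the image of $B$ is closed.

**Step 2: each $\chi\in B$ defines an extension.** Put
$$E_\chi=(F\times\mathbb T)/\{(r,\chi(r)^{-1}):r\in R\}.$$
This is an abstract central extension of $G$ by $\mathbb T$. The natural map $\lambda_\chi:F\to E_\chi$ restricts to $\chi$ on $R$. Since $\chi|_N$ is continuous, the image $E_1$ of $M\times\mathbb T$ is lcsc in the quotient topology.

A sequence tending to $1$ in $E_1$ has the form $z_n\lambda_\chi(m_n)$ with $z_n\to1$ and $m_n\to1$. In the notation of (∗), its conjugates by $\lambda_\chi(t_i)$ and by $\lambda_\chi(t_i)^{-1}$ are eventually
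$$z_n\,\chi(r_i(m_n,m_n'))\,\lambda_\chi(m_n')\qquad\text{and}\qquad z_n\,\chi(r_i(m_n'',m_n))^{-1}\lambda_\chi(m_n'').$$
Both tend to $1$, because $\chi\circ r_i$ is continuous. By Lemma 3.2, $E_\chi$ is an lcsc central extension of $G$.

The section $\lambda_\chi\circ c$ is Borel, and its cocycle is $\zeta(\chi)$. Thus $\zeta(\chi)\in Z^2$. By Step 1, $\chi\mapsto\zeta(\chi)(s,t)$ is continuous for each $(s,t)$. Hence $\zeta:B\to Z^2$ is a continuous homomorphism.

**Step 3: every class occurs.** Let $E$ be an lcsc central extension of $G$ by $\mathbb T$. Lift $\pi|_M$ to $E$ by Lemma 3.1, and lift each $g_i$ arbitrarily. This gives a homomorphism $\lambda:F\to E$ over $G$ that is continuous on $M$. Then $\chi=\lambda|_R$ belongs to $B$, and $\zeta(\chi)=\partial(\lambda\circ c)$ represents $E$. Therefore $Z^2=\zeta(B)\,\partial C^1$.

**Step 4: the group $A$.** Consider the continuous homomorphism
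$$\widehat M\times\mathbb T^I\to A,\qquad\psi\mapsto(\psi|_R,\psi\circ c).$$
If $\psi|_R=1$, then $\psi\circ c$ is the continuous character of $G$ induced by $\psi$. So the map is injective.

Let $(\chi,f)\in A$. The map $s\mapsto f(s)^{-1}\lambda_\chi(c(s))$ is an almost-everywhere homomorphism. By Lemma 2.1 it agrees almost everywhere with a continuous homomorphism $h:G\to E_\chi$, which is necessarily a section. Then
$$\psi(w)=\lambda_\chi(w)\,h(\pi(w))^{-1}\in\mathbb T$$
defines a character of $F$ that is continuous on $M$. It satisfies $\psi|_R=\chi$, and $\psi\circ c=f$ almost everywhere. So our map is a continuous bijective homomorphism of Polish groups, hence a topological isomorphism. ∎

## 4. Classification of actions

Theorem A follows from Proposition 3.3 and the next proposition.

**Proposition 4.1.** *For any presentation $(B,\zeta)$ there is an isomorphism $\mathcal E_G(X)\cong\mathcal T(X,d)$, natural in $X$. Under it, $\Phi(P,\phi)$ is the map $q(p)\mapsto[\zeta(\phi(p))]$.*

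*Proof.* For an action $\alpha$, put
$$P_\alpha=\{(x,b,v)\in X\times B\times L^0(G,\mathcal U):\operatorname{Ad}v=\alpha^x,\ \partial v=\zeta(b)\}.$$
Define
$$q(x,b,v)=x,\qquad \phi_\alpha(x,b,v)=b,\qquad a(x,b,v)=(x,d(a)b,\tau(a)v).$$

**$P_\alpha$ is a principal bundle.** The action is simply transitive on nonempty fibres. The division map sends $((x,b',v'),(x,b,v))$ to $(b'b^{-1},v'v^*)$, so it is continuous.

Choose a Borel section $\epsilon:P\mathcal U\to\mathcal U$ that is continuous at $1$ and has $\epsilon(1)=1$. For example, fix an orthonormal basis and require the first nonzero coordinate of $ue_1$ to be positive.

For $x\in X$, put $w=\epsilon\circ\alpha^x$ and write $\partial w=\zeta(b)\,\partial f$. Then $(x,b,f^{-1}w)\in P_\alpha$. So $q$ is onto.

Now let $(x,b,v)\in P_\alpha$ and $x_n\to x$. Put
$$w_n(s)=\epsilon\bigl(\alpha^{x_n}_s(\alpha^x_s)^{-1}\bigr)v(s).$$
Then $\operatorname{Ad}w_n=\alpha^{x_n}$ and $w_n\to v$, so $\partial w_n\to\zeta(b)$ in $Z^2$. Since (3) is open, $\partial w_n=\zeta(b_n)\,\partial f_n$ with $b_n\to b$ and $f_n\to1$. The points $(x_n,b_n,f_n^{-1}w_n)$ of $P_\alpha$ converge to $(x,b,v)$. So $q$ is open, and Lemma 2.3(1) shows that $P_\alpha$ is a principal bundle.

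**The map $[\alpha]\mapsto[P_\alpha,\phi_\alpha]$ is a well-defined homomorphism.** If $w$ is an exterior equivalence between $\beta$ and $\alpha$, and $\operatorname{Ad}v=\beta^x$, then $\partial(w^xv)=\partial v$. So $(x,b,v)\mapsto(x,b,w^xv)$ is an isomorphism of pairs.

The map $((x,b,v),(x,b',v'))\mapsto(x,bb',v\otimes v')$ induces a continuous equivariant map $(P_\alpha\times_XP_\beta)/A\to P_{\alpha\otimes_X\beta}$. It is an isomorphism of pairs by Lemma 2.3(2). Naturality and the formula for $\Phi$ are immediate from the definitions.

**Injectivity.** An isomorphism of pairs $P_\beta\to P_\alpha$ has the form $(x,b,v)\mapsto(x,b,v')$. The continuous function $v'v^*$ on $P_\beta$ is $A$-invariant, so it descends to a continuous map $x\mapsto w^x\in L^0(G,\mathcal U)$. Since $\partial v'=\partial v$, almost everywhere we have
$$w^x(s)\beta_s^x(w^x(t))=v'(s)v'(t)v(t)^*v(s)^*=w^x(st).$$
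Apply Lemma 2.1 to $s\mapsto(w^x(s),\beta^x_s)\in\mathcal U\rtimes P\mathcal U$. It gives a jointly continuous version of $w$, which is an exterior equivalence.

**Surjectivity.** Given $(P,\phi)$, choose $W$ as in Lemma 2.3(3) and put
$$v_p=W(p)\,L^{\zeta(\phi(p))}\,W(p)^*\in L^0(G,\mathcal U).$$
This is continuous in $p$. By (2), $\partial v_p=\zeta(\phi(p))$ and $v_{ap}=\tau(a)v_p$. Hence $\operatorname{Ad}v_p$ is an almost-everywhere homomorphism that depends only on $q(p)$, and depends on it continuously. By Lemma 2.1 it defines an action $\alpha$. By Lemma 2.3(2), the map $p\mapsto(q(p),\phi(p),v_p)$ is an isomorphism $(P,\phi)\cong(P_\alpha,\phi_\alpha)$. ∎

### The map $\iota$

For a principal $\widehat G$-bundle $Q$, put
$$\iota(Q)=\bigl(Q\times_{\widehat G}A,\ [p,a]\mapsto d(a)\bigr).$$
This defines a homomorphism into $\ker\Phi$. It is injective, because $Q$ is recovered as $\phi^{-1}(1)$.

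Conversely, let $(P,\phi)$ be a pair for which $Q=\phi^{-1}(1)\to X$ is open and onto. Then $Q$ is a principal $\widehat G$-bundle, and $[p,a]\mapsto ap$ identifies $\iota(Q)$ with $(P,\phi)$. Therefore
$$(P,\phi)\in\operatorname{im}\iota\iff\phi^{-1}(1)\to X\text{ is open and onto.}\tag{4}$$

The space $\phi_\alpha^{-1}(1)$ consists of the pairs $(x,u)$ in which $u$ is a unitary representation implementing $\alpha^x$. It does not depend on the presentation, so neither does $\iota$. By Lemma 2.1, $\alpha$ is locally unitary exactly when this space has continuous sections near every point of $X$. Thus $\iota$ carries $H^1(X,\widehat{\mathcal G})$ onto the locally unitary classes. This is the first map in (1).

## 5. Proofs of Theorems B and C

We use the theorem of Fulp and Griffith [FG] that $\operatorname{Ext}$ is right exact on locally compact abelian groups. Explicitly, let $N$ and $B'$ be such groups and let $D\subset B'$ be a closed subgroup. Then every locally compact abelian extension of $D$ by $N$ is the restriction of such an extension of $B'$ by $N$.

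**Proposition 5.1.** *If $H^2(G,\mathbb T)$ is Hausdorff, then $Z^2\to H^2(G,\mathbb T)$ has a section that is a continuous homomorphism.*

*Proof.* Use the presentation of Proposition 3.3, and write $\Pi=\prod_k\Pi_k$ with each $\Pi_k$ lcsc abelian. By hypothesis $D=d(A)$ is closed in $B$. Hence $D\cong A/\widehat G$ is locally compact.

*Reduction to a locally compact group.* Let $V$ be a compact identity neighbourhood in $D$. There are an integer $n$ and an identity neighbourhood $O\subset\Pi_1\times\dots\times\Pi_n$ such that every element of $D$ projecting into $O$ lies in $V$. Countably many continuous characters separate the points of $\Pi$. Together with the projection, they give an injective continuous homomorphism
$$j:B\to B':=\Pi_1\times\dots\times\Pi_n\times\mathbb T^{\mathbb N}.$$
Suppose $b_k\in D$ and $j(b_k)\to1$. Then eventually $b_k\in V$, and compactness and injectivity give $b_k\to1$. So $j|_D$ is a topological embedding. Its image is locally compact, hence closed in the lcsc group $B'$.

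*Extension of $\tau$.* Apply the Fulp–Griffith theorem to the extension $1\to\widehat G\to A\to j(D)\to1$. We obtain a locally compact abelian group $Y$ and a quotient homomorphism $\varpi:Y\to B'$ with kernel $\widehat G$, such that
$$A=\varpi^{-1}(j(D)),\qquad\varpi|_A=j\circ d.$$
The group $Y$ is second countable, because $\widehat G$ and $B'$ are.

By Lemma 2.2, $\tau(a)=\langle a,\sigma(\cdot)\rangle$ for a Borel map $\sigma:G\to\widehat A$. Compose $\sigma$ with a Borel section of $\widehat Y\to\widehat A$ to get $\tilde\sigma:G\to\widehat Y$. Then $\eta(y)=\langle y,\tilde\sigma(\cdot)\rangle$ defines a continuous homomorphism $\eta:Y\to C^1$ that extends $\tau$.

*The section.* The Polish group $\widetilde B=\{(b,y)\in B\times Y:j(b)=\varpi(y)\}$ maps onto $B$, and hence onto the Polish group $B/D=H^2(G,\mathbb T)$. The kernel of the latter map is $\{(d(a),a):a\in A\}$. The continuous homomorphism
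$$\widetilde B\to Z^2,\qquad(b,y)\mapsto\zeta(b)\,(\partial\eta(y))^{-1}$$
is trivial on this kernel, because $\zeta\circ d=\partial\circ\tau$. It therefore descends to a continuous homomorphism $H^2(G,\mathbb T)\to Z^2$. Its value at $[\zeta(b)]$ is cohomologous to $\zeta(b)$, so it is a section. ∎

**Proof of Theorem B.** Suppose $H^2(G,\mathbb T)$ is Hausdorff, and let $\varsigma$ be a section as in Proposition 5.1. Then $(H^2(G,\mathbb T),\varsigma)$ is a presentation in which $A=\widehat G$ and $d$ is trivial. A pair $(P,\phi)$ is now just a principal $\widehat G$-bundle together with a continuous map $X\to H^2(G,\mathbb T)$. Proposition 4.1 gives a natural isomorphism
$$\mathcal E_G(X)\cong\operatorname{Prin}(X,\widehat G)\oplus C(X,H^2(G,\mathbb T)).$$
Under it, $\iota$ is the inclusion of the first summand and $\Phi$ is the projection to the second.

Suppose $H^2(G,\mathbb T)$ is not Hausdorff. The closure of its identity is then an indiscrete space with at least two points, and every map from $[0,1]$ into that closure is continuous. So $C([0,1],H^2(G,\mathbb T))$ has at least $2^{\mathfrak c}$ elements. But there are at most $\mathfrak c$ continuous maps $[0,1]\times G\to P\mathcal U$. ∎

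**Proof of Theorem C.** Let $(B,\zeta)$ be a presentation with $B$ locally compact. By Lemma 2.2, $\zeta(b)=\langle b,\sigma\rangle$ for a Borel map $\sigma:G^2\to\widehat B$. Testing against a countable dense subset of $B$ shows that $\sigma$ is an almost-everywhere cocycle. Its class defines an lcsc central extension of $G$ by $\widehat B$, whose transgression is $b\mapsto[\zeta(b)]$. This extension is a splitting group.

If $G$ is compactly generated, Proposition 3.3 supplies such a presentation. If $H^2(G,\mathbb T)$ is locally compact Hausdorff, then $(H^2(G,\mathbb T),\varsigma)$ is such a presentation, and the transgression is bijective.

Conversely, let $G$ have a representation group with kernel $Z$. Its transgression comes from a continuous homomorphism $\widehat Z\to Z^2$, so it is a homeomorphism by the openness of (3).

For the last assertion, note that a Hausdorff quotient of the locally compact group $B$ is locally compact. ∎

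## 6. Proof of Theorem D

**Part 1.** We use Sierpiński's theorem: a compact connected Hausdorff space has no partition into countably many, and at least two, nonempty closed sets [En, Theorem 6.1.27]. The argument develops the countability argument of [EW1, Theorem 7.4].

Let $D=A/\widehat G$ with its lcsc topology, and let $j:D\to B$ be the continuous injection induced by $d$. Suppose $(P,\phi)\in\ker\Phi$. Then $\phi=j\circ\psi$ for an equivariant function $\psi:P\to D$, and $Q=\phi^{-1}(1)$ maps onto $X$. We claim that $\psi$ is continuous at each $p_0\in Q$.

Let $V\subset D$ be a compact symmetric identity neighbourhood. The compact set $j(V^2\setminus\operatorname{int}V)$ does not contain $1$. So there is an open neighbourhood $O$ of $p_0$ such that:

* (i) $\phi(p)\phi(p')^{-1}\notin j(V^2\setminus\operatorname{int}V)$ for all $p,p'\in O$;
* (ii) if $p$ and $ap$ both lie in $O$, then the image of $a$ in $D$ lies in $V$.

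For $p,p'\in O$, write $p\sim p'$ if $\psi(p)\psi(p')^{-1}\in V$. By (i), this is an equivalence relation. The class of $p'$ is $O\cap\phi^{-1}(\phi(p')j(V))$, which is closed in $O$. There are only countably many classes, because a $V$-separated subset of $D$ is countable.

By (ii), each class is a union of fibres of the open map $q|_O$. So the images of the classes partition $q(O)$ into countably many relatively closed sets.

Choose a compact connected neighbourhood $K\subset q(O)$ of $q(p_0)$. By Sierpiński's theorem, $K$ lies in the image of the class of $p_0$. Hence $\psi(O\cap q^{-1}(K))\subset V$. Since $j|_V$ is a homeomorphism onto its image, the claim follows.

Now let $x_n\to q(p_0)$, and lift this sequence to $p_n\to p_0$ in $P$. Then $\psi(p_n)\to1$, so there are $a_n\to1$ in $A$ with $d(a_n)=\phi(p_n)$. The points $a_n^{-1}p_n\in Q$ lie over $x_n$ and converge to $p_0$. Thus $Q\to X$ is open, and (4) applies.

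**Part 2.** If $G_{\rm ab}$ is compactly generated, then $\widehat G$ is a Lie group and all principal $\widehat G$-bundles are locally trivial. So Part 1 gives one implication.

For the converse, suppose $\widehat G$ is not a Lie group. It suffices to construct a principal $\widehat G$-bundle $Q$ over a locally connected space that is not locally trivial. Then $\iota(Q)$ is pointwise unitary but not locally unitary.

Choose a compact subgroup $K\subset\widehat G$ with Lie quotient, and characters $\chi_1,\chi_2,\dots$ that separate the points of $K$. Let $K$ act freely on $S=\prod_{i\ge1}S^3\subset\prod_{i\ge1}\mathbb C^2$ by $k(z_i)=(\chi_i(k)z_i)$. The space $X=S/K$ is compact, metrizable and locally connected. Put $Q=S\times_K\widehat G$.

A local trivialization of $Q$ would give a nonempty invariant open set $O\subset S$ and a continuous $K$-equivariant map $h:O\to\widehat G$. The set $O$ contains a set of the form
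$$S'=\{(z_1,\dots,z_n)\}\times\prod_{i>n}S^3.$$
Since $K$ is not a Lie group, some $k\neq1$ in $K$ has $\chi_1(k)=\dots=\chi_n(k)=1$. Then $kS'=S'$. Choose a character $\chi$ of $\widehat G$ with $\chi(k)\neq1$.

The space $S'$ is simply connected and locally path connected, so $\chi\circ h=e^{i\theta}$ on $S'$ for a continuous real function $\theta$. By equivariance and connectedness, $\theta(kz)-\theta(z)$ is a nonzero constant. Iterating contradicts the boundedness of $\theta$.

**Part 3.** Theorem B gives (a)⇒(b), and (b)⇒(c) is clear. Assume (c). By Part 2, $G_{\rm ab}$ is compactly generated.

Suppose that $\partial C^1$ is not closed in $Z^2$. Then $\partial$ is not open onto its image, since otherwise that image would be a Polish subgroup and hence closed. So there are an identity neighbourhood $V\subset C^1$ and cocycles $\omega_n\in\partial C^1\setminus\partial(V)$ with $\omega_n\to\omega_\infty:=1$.

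By Lemma 2.1, $\alpha^n=\operatorname{Ad}L^{\omega_n}$ defines a pointwise unitary action over $X=\mathbb N\cup\{\infty\}$. By (c), for large $n$ it is implemented by unitary representations $u_n\to u_\infty$. The functions $f_n=L^{\omega_n}u_n^*\in C^1$ satisfy $\partial f_n=\omega_n$ and $f_n\to f_\infty\in\widehat G$. Hence $\omega_n=\partial(f_nf_\infty^{-1})\in\partial(V)$ for large $n$, a contradiction. ∎

By stabilizing and localizing as at the start of the proof of [EW1, Theorem 7.4], Part 2 extends to all separable continuous-trace algebras with locally connected spectrum. The hypotheses of that theorem imply that $G_{\rm ab}$ is compactly generated, so it is a special case.

## 7. Locally inner actions

As in [EW1], let $\mathcal{CR}(X)$ be the class of separable $C^*$-algebras whose primitive ideal space has complete regularization $X$. For $\mathfrak A\in\mathcal{CR}(X)$, let $\mathcal{LI}_G(\mathfrak A)$ be the set of exterior equivalence classes of locally inner actions.

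We use two facts from [EW1, §2 and Lemma 3.1], valid for every $G$ and every open $U\subset X$:

* the central unitary multipliers of the ideal $\mathfrak A_U$ form the Polish group $C(U,\mathbb T)$;
* an inner action on $\mathfrak A_U$ is implemented by a Borel map $G\to UM(\mathfrak A_U)$.

**Theorem E.** *Let $G$ be any lcsc group and let $\mathfrak A\in\mathcal{CR}(X)$. For every locally inner action $\alpha$ on $\mathfrak A$ there is a locally inner action $\beta$ on $C_0(X,\mathcal K)$, unique up to exterior equivalence, such that $\alpha\otimes_X\mathrm{id}$ is exterior equivalent to $\mathrm{id}\otimes_X\beta$. The resulting map*
$$\mathcal{LI}_G(\mathfrak A)\to\mathcal{LI}_G(C_0(X,\mathcal K))\subset\mathcal E_G(X)$$
*is injective. Its image is all of $\mathcal{LI}_G(C_0(X,\mathcal K))$ if $\mathfrak A$ is stable.*

*Proof.* A *system* consists of an open cover $(U_i)$ of $X$, Borel cocycles $\sigma_i:G^2\to C(U_i,\mathbb T)$, and Borel maps $\gamma_{ij}:G\to C(U_i\cap U_j,\mathbb T)$, such that on overlaps
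$$\gamma_{ij}\gamma_{jk}=\gamma_{ik},\qquad\sigma_i=\sigma_j\,\partial\gamma_{ij}.$$
We identify systems under refinement, and under the changes $(\sigma_i,\gamma_{ij})\mapsto(\sigma_i\,\partial h_i,\ h_i\gamma_{ij}h_j^{-1})$ for Borel maps $h_i:G\to C(U_i,\mathbb T)$. The classes form a group that does not depend on $\mathfrak A$.

Given $\alpha$, choose Borel maps $V^i:G\to UM(\mathfrak A_{U_i})$ implementing it locally. Then $\sigma_i=\partial V^i$ and $\gamma_{ij}=V^i(V^j)^*$ form a system. Its class $\kappa(\alpha)$ is independent of the choices. Tensoring implementing maps shows that
$$\kappa(\alpha\otimes_X\beta)=\kappa(\alpha)\kappa(\beta)$$
for locally inner $\beta$ on $C_0(X,\mathcal K)$.

*The class $\kappa$ is a complete invariant.* Multiplying the $V^i$ on the left by an exterior equivalence does not change the system.

Conversely, suppose $\kappa(\alpha)=\kappa(\alpha')$. After refining and adjusting, we may assume that the implementing maps $V^i$ and $V'^i$ give the same system. Then $w^i=V'^i(V^i)^*$ is a Borel $\alpha$-cocycle. It is continuous, because $s\mapsto(w^i(s),s)$ is a Borel homomorphism into the Polish group $UM(\mathfrak A_{U_i})\rtimes_\alpha G$. The $w^i$ agree on overlaps, so they glue to a cocycle $w:G\to UM(\mathfrak A)$. It is strictly continuous because $\sum_i\mathfrak A_{U_i}$ is dense. Hence $\alpha$ and $\alpha'$ are exterior equivalent.

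*Every system occurs on $C_0(X,\mathcal K)$.* The maps $x\mapsto\mu(\gamma_{ij}(\cdot)(x))$ form a continuous $\mathcal U$-valued Čech cocycle. Locally trivial principal $\mathcal U$-bundles over $X$ are trivial [DD]. So there are continuous maps $W_i:U_i\to\mathcal U$ with $W_i(x)=W_j(x)\,\mu(\gamma_{ij}(\cdot)(x))$. Put
$$V^i(s)(x)=W_i(x)\,L^{\sigma_i(\cdot,\cdot)(x)}(s)\,W_i(x)^*.$$
This is continuous in $x$ and Borel in $s$. It therefore defines a Borel map into $UM(C_0(U_i,\mathcal K))$, whose Borel structure is generated by countably many point evaluations. By (2), $\partial V^i=\sigma_i$ and $V^i=\gamma_{ij}V^j$. The Borel homomorphisms $\operatorname{Ad}V^i$ are continuous and agree on overlaps. They define a locally inner action with the given system.

Thus the required $\beta$ exists and is characterized by $\kappa(\beta)=\kappa(\alpha)$, and $[\alpha]\mapsto[\beta]$ is injective. If $\mathfrak A$ is stable, there is a $C_0(X)$-linear isomorphism $\mathfrak A\cong\mathfrak A\otimes_XC_0(X,\mathcal K)$ [EW1, §3]. Transporting the actions $\mathrm{id}\otimes_X\beta$ along it proves surjectivity. ∎

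If $G_{\rm ab}$ is compactly generated, every $C_0(X)$-linear action on $C_0(X,\mathcal K)$ is locally inner ([Ro]; see [EW1, §1]). So [EW1, Theorem 6.3] holds verbatim without the smoothness hypothesis.

## 8. Examples

The following criterion shows the reach of Theorem B. The abelian and perfect cases go back to Moore [M4].

**Proposition 8.1.** *If $[G,G]$ is closed, then $H^2(G,\mathbb T)$ is Hausdorff.*

*Proof.* Use the notation of §3, and let $\chi\in\overline{d(A)}$. Elements of $d(A)$ are trivial on $R\cap[F,F]$, and evaluations are continuous, so $\chi$ is trivial there too. Hence $[E_\chi,E_\chi]=\lambda_\chi([F,F])$ meets $\mathbb T$ trivially. It is therefore the image of a homomorphic section $h:[G,G]\to E_\chi$.

This image is $\sigma$-compact, so $h$ is Borel, hence continuous, and its image is closed. It follows that $\mathbb T$ embeds in $(E_\chi)_{\rm ab}$. Extend the identity character of $\mathbb T$ to a character $\psi$ of $E_\chi$. Then $\chi=d(\psi\circ\lambda_\chi)\in d(A)$. ∎

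**Example 8.2.** The sequence (1) can be split exact for a group that has no splitting group. Let
$$V=\operatorname{Hom}(\mathbb Z^3,\mathbb R),\qquad\Gamma=\bigoplus_{n\ge1}\mathbb Z^3,\qquad G=(V\times\Gamma)\rtimes SL_3(\mathbb Z).$$
Commutators with elementary matrices show that $G$ is perfect. By Proposition 8.1 and Theorem B,
$$\mathcal E_G(X)\cong C(X,H^2(G,\mathbb T))\quad\text{for every }X.$$

Let $\gamma_n$ be the first basis vector of the $n$-th summand of $\Gamma$, and let $e^*\in V$ be the first coordinate functional. For $\chi\in B$, the map $t\mapsto\chi([c(te^*),c(\gamma_n)])$ is a commutator pairing in $E_\chi$. So it has the form $e^{ity_n}$, where $y_n\in\mathbb R$ depends only on $[\zeta(\chi)]$. By Lemma 2.1 and the continuity of evaluations, $y_n$ is continuous in $\chi$. We obtain a continuous homomorphism $H^2(G,\mathbb T)\to\mathbb R^{\mathbb N}$.

This homomorphism is onto, since the class of the cocycle
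$$\omega\bigl((v,m,g),(v',m',g')\bigr)=\exp\Bigl(i\sum_ny_n\,v(gm_n')\Bigr)$$
maps to $(y_n)$. Hence $H^2(G,\mathbb T)$ is not $\sigma$-compact, and $G$ has no splitting group.
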